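\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Span}{span}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TC}{\overline{\mathbb{TC}}}
\newcommand{\N}{\mathsf N}
\newcommand{\Gen}{\mathcal R}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\title{Minkowski decompositions for $g$-vector fans beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the type cone of the $g$-vector fan of every cluster algebra of affine type, for every initial seed. Its rays are the Newton polytopes of the $F$-polynomials and finitely many further explicit polytopes, and the relations among them are those among the directed cycles of wheel graphs. We then show that the Newton polytopes of the $F$-polynomials are Minkowski indecomposable for every initial seed of every cluster algebra that has an acyclic seed. Among these algebras, they generate the type cone exactly in finite type and in affine type of rank two.
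\end{abstract}

\maketitle

\section{Introduction and main results}

The type cone of a fan is the space of its polytopal realizations. For the $g$-vector fan of a finite type cluster algebra with acyclic initial seed, D.~Jahn, R.~L\"owe and C.~Stump showed that this cone is simplicial, that its rays are the natural Minkowski summands of the brick polytope, and that these summands are the Newton polytopes of the $F$-polynomials \cite[Theorems~1.1 \& 1.2]{JLS}. We refer to \cite{BCDMTY,AHL} for the description by $F$-polynomials and to \cite{PPPP} for simpliciality with respect to all initial seeds of finite type. The $g$-vector fans of affine type were described in \cite{RSp,RSt}, but to our knowledge their type cones have not been determined.

\medskip

We prove three results, each for an arbitrary initial seed. Theorem~\ref{thm:affine} gives all generators and relations of the type cone in affine type. Theorem~\ref{thm:rays} shows that the $F$-polynomials give rays in every type, and Theorem~\ref{thm:sharp} determines when they generate the cone.

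\medskip

Throughout, $B=(b_{ij})$ is a skew-symmetrizable $n\times n$ exchange matrix with connected diagram which is mutation equivalent to an acyclic one. Its \Dfn{type} (finite, affine or indefinite) is that of the Cartan matrix of the acyclic one. Choose $d_i>0$ with $d_ib_{ij}=-d_jb_{ji}$. Exponent vectors of $F$-polynomials lie in $V=\RR^n$, and a $g$-vector is the linear form $v\mapsto\sum d_ig_iv_i$. The \Dfn{closed type cone} $\TC(B)$ consists of the nonempty compact convex subsets of $V$, up to translation, whose support function is linear on every cone of the $g$-vector fan. In finite type this is the cone studied in \cite{JLS}. We identify convex sets with their support functions.

Every object $M$ of the associated cluster category has a Newton polytope $\N(M)\in\TC(B)$, see Section~\ref{sec:setup}. If $M$ corresponds to a cluster variable, this is the Newton polytope of its $F$-polynomial. In affine type, let $p_1,\dots,p_q\ge2$ be the periods of the exceptional tubes. These are the ranks of the tubes if $B$ is skew-symmetric, and always $\sum(p_i-1)=n-2$. The cluster variables in the $i$-th tube are the objects of quasi-length less than $p_i$.

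\begin{theorem}\label{thm:affine}
Let $B$ be of affine type. Then $\TC(B)$ is the set of convergent Minkowski sums $\sum c_M\N(M)$ with $c_M\geq0$, where $M$ runs through
\begin{enumerate}
\item[(a)] the non-initial cluster variables,
\item[(b)] one quasi-simple object $R_\delta$ of a homogeneous tube,
\item[(c)] for each $i$, the $p_i(p_i-1)$ objects of the $i$-th tube with quasi-length in $\{p_i,\dots,2p_i-2\}$.
\end{enumerate}
These polytopes span pairwise distinct rays, except that $\binom{p_i-1}{2}$ of those in {\rm(c)} are decomposable whenever the initial seed contains an object of quasi-length $p_i-1$ in the $i$-th tube. Moreover,
\[
\TC(B)\ \cong\ \ell^1_{\ge0}\times Z,
\]
where $\ell^1_{\geq0}$ is the cone of nonnegative summable sequences and $Z$ is the polyhedral cone of circulations on $q$ wheels, glued along their rims, that is described in Sections~\ref{sec:wheels} and~\ref{sec:any}.
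\end{theorem}

For instance, an acyclic seed of type $\widetilde E_8$ has exactly $1+2+6+20=29$ rays that do not come from $F$-polynomials. The second result needs no assumption on the type.

\begin{theorem}\label{thm:rays}
The Newton polytope of the $F$-polynomial of every non-initial cluster variable is Minkowski indecomposable. In particular, it spans a ray of $\TC(B)$.
\end{theorem}

We say that a family of polytopes \Dfn{generates} $\TC(B)$ if its nonnegative Minkowski combinations are dense in the Hausdorff metric, up to translation. The third result shows that in rank at least three neither the description in \cite{JLS} nor that in Theorem~\ref{thm:affine} extends to any further type.

\begin{theorem}\label{thm:sharp}
The Newton polytopes of the $F$-polynomials generate $\TC(B)$ if and only if $B$ is of finite type, or of affine type with $n=2$. For $n\ge3$, the Newton polytopes of all objects of the cluster category generate $\TC(B)$ if and only if $B$ is of finite or affine type.
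\end{theorem}

\begin{remark}
The polytopes $\N(M)$ are the Harder--Narasimhan polytopes of \cite{BKT}, and we rely on their study by J.~Fei \cite{Fei1,Fei2}. The use of mesh inequalities comes from \cite{BCDMTY,PPPP}. We do not classify the rays in indefinite type, and we do not know whether Theorem~\ref{thm:rays} holds for cluster algebras without an acyclic seed.
\end{remark}

\section{Minkowski decompositions in affine type}

\subsection{Newton polytopes and change of seed}\label{sec:setup}

In this subsection the type is arbitrary. The exchange matrix of an acyclic seed is the folding of a connected acyclic quiver $Q$ by a finite group $\Gamma$ of automorphisms, and $Q$ is Dynkin, extended Dynkin or wild according to the type \cite[Section~14.1]{Lus}. If $B$ is skew-symmetric, one takes $\Gamma$ trivial and may ignore all averages below.

We identify $V$ with the $\Gamma$-invariant part of $\RR^{Q_0}$, the basis vectors $e_i$ being the $\Gamma$-averages of the unit vectors, and we let $1/d_i$ be the size of the $i$-th orbit. We write $[M]\in V$ for the $\Gamma$-average of the dimension vector of $M$. The Euler form $\langle\cdot,\cdot\rangle$ of $Q$ is nondegenerate on $V$. Let $\mathcal C$ be the cluster category of $Q$ over $\CC$, with translation $\tau$, and put $[x]_+=\max(x,0)$. We use the following known facts.

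\smallskip

(R1) Every seed $t$ gives a $\Gamma$-stable cluster-tilting object $T_t$, and the cluster variables of $t$ correspond to the $\Gamma$-orbits of its indecomposable summands. Their $g$-vectors and $F$-polynomials arise from those for $Q$ by identifying the variables in each orbit \cite{Dem,HL}. We count indecomposable objects up to $\Gamma$, and write $X\in t$ for the summands of $T_t$.

(R2) For $M\in\mathcal C$, let $F^t_M$ be the generating function of the Euler characteristics of the submodule Grassmannians of the $\operatorname{End}(T_t)$-module $\Ext^1_{\mathcal C}(T_t,M)$, with variables identified as above. For a cluster variable this is the $F$-polynomial with respect to $t$ \cite{DWZ,Pla}. By \cite{Fei1}, its Newton polytope is
\[
\N^t(M)=\conv\big\{[L]\ \big|\ L\subseteq \Ext^1_{\mathcal C}(T_t,M)\big\}.
\]
We denote the support function by $f^t_M$. For indecomposable $M$ it vanishes exactly if $M\in t$. The submodules maximizing a linear form are closed under sums and intersections, so every face has a componentwise smallest and a componentwise largest vertex.

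(R3) Let $s$ and $t=\{X_1,\dots,X_n\}$ be seeds. The $Y$-variables of $t$ and the polynomials $F_M$ satisfy
\begin{equation}\label{eq:sep}
Y_j=\mathbf y^{c_j}\prod_i F^s_{X_i}(\mathbf y)^{b^t_{ij}},\qquad
F^s_M(\mathbf y)=\mathbf y^{a}\prod_iF^s_{X_i}(\mathbf y)^{g_i}\cdot F^t_M(Y_1,\dots,Y_n)
\end{equation}
for suitable integer vectors $c_j,a,g$. For cluster variables this is \cite[Proposition~3.13 \& Corollary~6.3]{FZ}. For arbitrary $M$ it is the iteration of \cite[Lemma~5.2]{DWZ}, since mutation of representations is change of the cluster-tilting object \cite[Section~4]{Pla}. A mutation increases dimensions by at most a constant factor. Hence the diameters of $\N^s(M)$ and $\N^t(M)$ agree up to a bounded factor for indecomposable $M\notin s\cup t$.

(R4) Let $s$ be the acyclic seed with $T_s=\CC Q[1]$, so that $\Ext^1_{\mathcal C}(T_s,M)=M$ for a representation $M$. For this seed we identify $z\in V$ with the form $\langle z,\cdot\rangle$. The $g$-vector of $X$ is then $[\tau^{-1}X]$, where $[P[1]]=-[P]$ for projective $P$. If $\bigoplus_\gamma\gamma Z$ is rigid, then \cite[Theorem~3.6]{Fei2} gives
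\begin{equation}\label{eq:hom}
f^s_M([Z])=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\dim\Hom_Q(\gamma Z,M),
\end{equation}
where shifted projectives contribute zero. So $f^s_M$ is linear on the cones of the $g$-vector fan.

(R5) For any seed $t$ and cluster variables $X,Y$, the sum $f^t_X(g_Y)+f^t_Y(g_X)$ is the $\Gamma$-average of $\dim\Ext^1_{\mathcal C}(\gamma X,Y)$, by \cite[Theorem~3.6]{Fei2} and \cite[Section~4]{Pla}. This is the $F$-invariant of \cite{Cao1}. It vanishes for compatible variables and is positive for exchangeable ones.

\smallskip

The tropicalized mutation of $Y$-variables in direction $k$ is
\begin{equation}\label{eq:trop}
\theta'_k=-\theta_k,\qquad \theta'_j=\theta_j+[b_{kj}]_+\theta_k-b_{kj}[\theta_k]_+\quad(j\ne k),
\end{equation}
where $\theta_j=\theta(e_j)$ for $\theta\in V^*$. It maps $g$-vectors to $g$-vectors and is linear on each cone of the $g$-vector fan \cite{DWZ}. We use these maps to regard the spaces $V^*$ of all seeds as charts of a single space. Let $\Lambda_t$ be the space of functions that are linear in the chart $t$, let $\TC_t$ be the closed type cone for the initial seed $t$, and put
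\[
\N^s(t)=\sum_{X\in t}\N^s(X),\qquad L_{s,t}=\Lambda_s+\Span\{f^s_X\mid X\in t\}.
\]

\begin{lemma}\label{lem:transport}
Let $s$ and $t$ be seeds.
\begin{enumerate}
\item[(i)] We have $L_{s,t}=L_{t,s}$. For all $M$, this space contains $f^s_M-f^t_M$, and $f^t_M\in\TC_t$.
\item[(ii)] If $h\in\TC_t$, then $h+C\sum_{X\in t}f^s_X\in\TC_s$ for large $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare the degrees of the leading terms in \eqref{eq:sep} for a generic weight $\theta$. The leading monomials of the $Y_j$ are multiplicatively independent, so no cancellation occurs. We obtain $\Lambda_t\subseteq L_{s,t}$ and $f^s_M-f^t_M\in L_{s,t}$. Taking $M\in s$ gives $L_{t,s}\subseteq L_{s,t}$, and equality follows by symmetry. Taking $s$ as in (R4) shows that $f^t_M$ is linear on the cones of the fan.

For (ii), the change of charts is linear on each normal cone of $\N^s(t)$ by (i). In the chart $s$, the function $h$ is therefore Lipschitz, and convex on each of these finitely many closed cones. Let a line cross a wall between two of them with normal velocity $\varepsilon$. As $h$ is convex along the wall, its derivative on the line drops by at most a constant times $\varepsilon$. The derivative of $\sum f^s_X$ increases by at least a positive constant times $\varepsilon$. For large $C$ the sum is thus convex on generic lines, and hence convex.
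\end{proof}

If a function equals $\kappa[\lambda]_+$ plus a linear function near a point of a hyperplane $\{\lambda=0\}$, we call $\kappa$ its \Dfn{bend} at that point. Bends of convex functions are nonnegative.

\subsection{Tubes and wheels}\label{sec:wheels}

For the rest of this section $B$ is of affine type, and $\delta$ is the null root of $Q$. The $g$-vector fan is then dense \cite{RSp,RSt}. We recall the following from \cite{DR}. An indecomposable representation $M$ is preprojective, regular or preinjective according as $\langle\delta,[M]\rangle$ is negative, zero or positive. The preprojective and preinjective ones and the shifted projectives are called \Dfn{transjective}, and the directions of their classes converge to $\delta$. The regular ones lie in tubes. The dimension vectors of the quasi-simples span the kernel of $\langle\delta,\cdot\rangle$, subject only to the relations that they sum to $\delta$ in every tube.

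Let $S_c$, $c\in\ZZ$, be the quasi-simples of a tube, with $S_{c+1}=\tau^{-1}S_c$. The stabilizer of the tube in $\Gamma$ rotates them. The number $p$ of its orbits is the \Dfn{period}, and we write $mp$ for the rank. Choose one tube from each $\Gamma$-orbit of tubes with $p\geq2$, and index these by $i=1,\dots,q$. We often omit this index. Averaging shows that $\delta$ and the classes $[S_c]=[S_{c+p}]$ span a hyperplane of $V$, subject only to the relations
\begin{equation}\label{eq:tube}
[S_1]+\dots+[S_p]=\delta/m .
\end{equation}
In particular, $n-1=1+\sum(p_i-1)$.

For $a<b$ let $M[a,b]$ have regular composition factors $S_{a+1},\dots,S_b$ from socle to top. Its regular submodules are $0$ and the $M[a,c]$ with $a<c\le b$. It lies in the orbit of $M[a+p,b+p]$, and
\begin{equation}\label{eq:ext}
\Ext^1\big(M[a+k,b+k],M[a,b]\big)\neq0\qquad\text{for }1\le k\le b-a.
\end{equation}
So a cluster variable has quasi-length $b-a<p$, and a seed contains at most one object of quasi-length $p-1$ from each tube. We call $M[a,b]$ \Dfn{short} if $b-a\le p-2$ and \Dfn{long} otherwise. Let $\Gen$ consist of the transjective objects, the object $R_\delta$, and the $M[a,b]$ with $b-a\le2p-2$.

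The \Dfn{wheel} of the tube is the directed graph with vertices $\ZZ/p\sqcup\{*\}$, \Dfn{rim arcs} $j-1\to j$, and \Dfn{spokes} $*\to j$ and $j\to*$ for $j\in\ZZ/p$. A \Dfn{circulation} is a real function on the arcs with equal inflow and outflow at each vertex. The circulations form a space $\mathrm{Circ}_i$ of dimension $2p_i$. To a long object $M=M[a,b]$ in $\Gen$ we associate the cycle
\[
e_M:\quad *\to a+p-1\to a+p\to\dots\to b\to *.
\]
These cycles and the rim are all the simple directed cycles of the wheel. To each short object we associate a basis vector $e_M$ of $\RR^{p(p-2)}$, and to $R_\delta$ a further basis vector $e_\delta$. Put
\[
D=\Big(\RR e_\delta\oplus\bigoplus_{i=1}^q\big(\RR^{p_i(p_i-2)}\oplus\mathrm{Circ}_i\big)\Big)\Big/\Span\{e_\delta-m_i\,\mathrm{rim}_i\mid 1\le i\le q\}.
\]
This space is spanned by the $e_M$ and has dimension $1+\sum(p_i^2-1)$. Let $D^+$ be the cone generated by the $e_M$.

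By the \Dfn{coordinates} of an element of $D$ we mean its short coefficients, its values on the spokes, and the numbers
\begin{equation}\label{eq:kappa}
c_\delta+\sum_{i=1}^q w_i(j_i)/m_i\qquad(j_i\in\ZZ/p_i),
\end{equation}
where $c_\delta$ is the coefficient of $e_\delta$ and $w_i(j)$ is the value on the rim arc $j-1\to j$. They are well defined. They determine the element, because a circulation that vanishes on the spokes is a multiple of the rim. If they are nonnegative, the element lies in $D^+$. Indeed, a representative with $\min_jw_i(j)=0$ for all $i$ has $c_\delta\ge0$, and its circulations are nonnegative and hence nonnegative combinations of simple directed cycles.

\subsection{Generators of the type cone for acyclic seeds}

We work with the seed $s$ of (R4) and omit it from the notation. A family of real numbers $(c_M)_{M\in\Gen}$ is \Dfn{summable} if $\sum|c_M|\operatorname{diam}\N(M)<\infty$. By (R3) this does not depend on the seed. For a transjective representation $Y$ put
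\[
\mu_Y(h)=h([Y])+h([\tau^{-1}Y])-h\big([Y]+[\tau^{-1}Y]\big).
\]
The last argument is the class of the middle term of the Auslander--Reiten triangle $Y\to E\to\tau^{-1}Y$, whose summands lie in a common $\Gamma$-stable slice and thus in a cone of the fan. By \eqref{eq:hom} and the almost split property, $\mu_Y(f_Y)>0$, and $\mu_Y(f_M)=0$ for indecomposable $M$ outside the orbit of $Y$.

Let $U$ be the space of continuous functions that are linear on the cones of the fan and annihilated by all $\mu_Y$, modulo linear functions. It contains $f_M$ for all regular $M$.

\begin{lemma}\label{lem:mesh}
We have $\dim U\le\dim D$. For $h\in\TC$, the numbers $c_Y=\mu_Y(h)/\mu_Y(f_Y)$ are nonnegative and summable, and $h-\sum c_Yf_Y\in U$.
\end{lemma}

\begin{proof}
The equation $\mu_Y(h)=0$ expresses the value at $[\tau^{-1}Y]$ through the values at $[Y]$ and at the summands of $E$. If it holds for all meshes between two slices, then $h$ is given by the same linear function on both. An element of $U$ may therefore be normalized to vanish on the preinjectives and shifted projectives, and it equals $\langle\cdot,u\rangle$ on the preprojectives for some $u\in V$. Continuity at $\delta$ gives $\langle\delta,u\rangle=0$. As the fan is dense, the element is determined by $u$ and its values on the regular rays. Hence
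\begin{equation}\label{eq:dim}
\dim U\le n-1+\sum p_i(p_i-1)=\dim D.
\end{equation}

Let $h\in\TC$. Subadditivity gives $c_Y\ge0$. Let $v_k$ be the gradient of $h$ on the cone of the slice $\tau^{-k}\CC Q$, and let $\mathcal Y_k$ be the set of summands of the slices $\tau^{-j}\CC Q$ with $0\le j<k$. For $Y\in\mathcal Y_k$, formula \eqref{eq:hom} shows that $f_Y$ has gradient $[Y]$ on the slice $\CC Q$ and gradient $0$ on $\tau^{-k}\CC Q$. The function $h-\sum_{\mathcal Y_k}c_Yf_Y$ has the same gradient on both, so
\[
\sum_{Y\in\mathcal Y_k}c_Y[Y]=v_0-v_k .
\]
The right-hand side is bounded, since all $v_k$ lie in the compact set with support function $h$. The same argument applies to the summands $Y$ of $\tau^j(\CC Q[1])$ with $1\le j\le k$, for which $f_Y$ has gradient $0$ on $\CC Q[1]$ and gradient $[Y]$ on $\tau^k(\CC Q[1])$. As $\N(Y)$ lies in the box between $0$ and $[Y]$, the family is summable. The last claim follows from the choice of the $c_Y$.
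\end{proof}

The regular objects are detected by the directional derivative $h'(z)=\lim_{\varepsilon\downarrow0}(h(\delta+\varepsilon z)-h(\delta))/\varepsilon$.

\begin{lemma}\label{lem:bends}
Let $h=\sum c_Mf_M$ be a real linear combination over the regular objects in $\Gen$. Then every coordinate of $\sum c_Me_M\in D$ is a bend of $h'$.
\end{lemma}

\begin{proof}
Put $\sigma=\langle z,\delta\rangle$. For each tube choose numbers $y_c$ with $y_c-y_{c-1}=\langle z,[S_c]\rangle$, so that $y_{c+p}=y_c+\sigma/m$. Since \eqref{eq:tube} are the only relations, $\sigma$ and $p$ consecutive $y_c$ in each tube can be prescribed freely. The submodules of a regular representation that maximize $\langle\delta,\cdot\rangle$ are the regular ones. Thus
\[
f'_{R_\delta}(z)=[\sigma]_+,\qquad f'_{M[a,b]}(z)=\max(y_a,\dots,y_b)-y_a .
\]
We compute the bends at three kinds of points, each generic subject to the stated conditions.

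First let $1\le b-a\le p-2$. Choose $y_a=y_b$, with $y_c$ smaller for $a<c<b$ and with $y_{a-1},y_{b+1}$ larger. Only the interval $[a,b]$ and its translates by multiples of $p$ have a tie for the maximum. The bend across $y_a=y_b$ is thus $c_{M[a,b]}$.

Next let $b-a=p-1$ and choose $y_a=y_b$, with $y_c$ smaller for $a<c<b$. If $\sigma>0$, then $y_{b+1}>y_a>y_c$ for all $c<a$. The bend is then the sum of the $c_M$ over the long objects with right end congruent to $b$, which is the value on the spoke $b\to*$. If $\sigma<0$, it is likewise the sum over the long objects with left end congruent to $a$, which is the value on the spoke $*\to b$.

Finally let $\sigma=0$, and let the periodic sequence $(y_c)$ of the $i$-th tube be largest at the residue $j_i$. Short objects do not bend here. A long interval $[a,b]$ contains $k\geq1$ indices congruent to $j_i$, and $f'_{M[a,b]}$ is locally $(k-1)[\sigma]_+/m_i$ plus a linear function. The number $k-1$ counts these indices in $[a+p,b]$, so it is the value of $e_M$ on the rim arc $j_i-1\to j_i$. The bend across $\sigma=0$ is therefore \eqref{eq:kappa}.
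\end{proof}

\begin{proposition}\label{prop:acyclic}
Up to a linear function, every $h\in\TC_s$ equals $\sum_{M\in\Gen\setminus s}c_Mf^s_M$ for a nonnegative summable family. For a real summable family, this sum is linear if and only if the transjective coefficients vanish and the regular ones satisfy $\sum c_Me_M=0$ in $D$.
\end{proposition}

\begin{proof}
Consider the maps $M\mapsto f_M\in U$ and $M\mapsto e_M\in D$ on the free vector space over the regular objects of $\Gen$. The second is onto, and by Lemma~\ref{lem:bends} its kernel contains that of the first. Since $\dim U\le\dim D$, both are onto and have the same kernel. The $\mu_Y$ read off the transjective coefficients, so the second claim follows. Equality in \eqref{eq:dim} also confirms that all $M[a,b]$ with $b-a<p$ are cluster variables.

Let $h\in\TC_s$ and let $h_0=h-\sum c_Yf_Y\in U$ be as in Lemma~\ref{lem:mesh}. Each transjective $f_Y$ is linear near $\delta$, because submodules of preprojectives are preprojective and quotients of preinjectives are preinjective. Summability allows us to differentiate term by term. So $h_0'$ differs from the convex function $h'$ by a linear function. By Lemma~\ref{lem:bends}, the element of $D$ corresponding to $h_0$ has nonnegative coordinates, and it therefore lies in $D^+$.
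\end{proof}

\begin{example}[$\widetilde A_2$-example]\label{ex:A2}
Let $Q$ have arrows $1\to2\to3$ and $1\to3$. There is one tube with $p=2$, with quasi-simples $S,S'$ and objects $M,M'$ of quasi-length two. We have
\[
\N(S)=\conv\{000,010\},\quad \N(S')=\conv\{000,001,101\},\quad \N(R_\delta)=\conv\{000,001,011,111\}.
\]
The pyramids $\N(M)$ and $\N(M')$ arise from $\N(R_\delta)$ by adding the vertex $010$ and $101$, respectively. The only relation among the rays is
\[
\N(M)+\N(M')=\N(R_\delta)+\N(S)+\N(S').
\]
Each side uses every arc of the wheel once.
\end{example}

\subsection{Generators of the type cone for arbitrary seeds}\label{sec:any}

For a seed $t$, let $D_t$ be the quotient of $D$ by the $e_X$ with $X\in t$ regular, and let $D_t^+$ be the image of $D^+$. A short $X\in t$ removes a coordinate. A long $X\in t$ is a cycle $*\to j\to*$, and there is at most one in each tube. Dividing by it gives the circulations on the \Dfn{contracted wheel}, in which these two spokes are deleted and $j$ is identified with $*$. So $D_t^+$ is the product of an orthant and a cone $Z$. This cone consists of the nonnegative circulations on the $q$ wheels, contracted where appropriate, and the nonnegative multiples of $e_\delta$, added subject to $m_i\,\mathrm{rim}_i=e_\delta$.

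\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $t$ be the initial seed. The objects $\tau^k(\CC Q[1])$ give pairwise disjoint acyclic seeds. Proposition~\ref{prop:acyclic} holds for each of them with the same $\Gen$ and $D$, since $\tau$ only rotates the wheels. Choose two of them, $s$ and $s'$, disjoint from $t$.

We first determine the relations. Let $(c_M)_{M\in\Gen\setminus t}$ be real and summable. The series $\sum c_M(f^s_M-f^t_M)$ converges in the finite-dimensional space $L_{s,t}$. By Proposition~\ref{prop:acyclic}, the sum $\sum c_Mf^t_M$ therefore lies in $L_{s,t}$ if and only if $c_M=0$ for all transjective $M\notin s$ and $\sum c_Me_M=0$ in $D_t$. Using both $s$ and $s'$, we obtain the forward implication in
\begin{equation}\label{eq:relations}
\sum c_Mf^t_M\in\Lambda_t\iff\text{all transjective $c_M$ vanish and }\sum c_Me_M=0\text{ in }D_t .
\end{equation}
Conversely, the right-hand side puts the sum in $L_{t,s}$. It thus equals $\sum_{X\in s}a_Xf^t_X$ modulo $\Lambda_t$, and the forward implication gives $a_X=0$.

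Now let $h\in\TC_t$. By Lemma~\ref{lem:transport} and Proposition~\ref{prop:acyclic}, $h$ is a nonnegative summable combination of the $f^t_M$ modulo $L_{t,s}$. So modulo $\Lambda_t$ it has an expansion whose coefficients are nonnegative outside $s$. It also has one whose coefficients are nonnegative outside $s'$. The transjective coefficients are unique by \eqref{eq:relations}, so the first expansion is nonnegative. This proves the first claim. Together with \eqref{eq:relations} it gives $\TC_t\cong\ell^1_{\ge0}\times D^+_t\cong\ell^1_{\geq0}\times Z$.

It remains to find the rays of $Z$. A summand of $e_\delta$ vanishes on all spokes and is thus a multiple of $e_\delta$. Let $C$ be a simple directed cycle other than a rim. It misses a rim arc, so it is its own only nonnegative representative modulo the gluing relations. Its summands are therefore supported on $C$, and are multiples of $C$. Hence the rays are $e_\delta$ and these cycles.

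In a contracted wheel, the simple directed cycles other than the rim correspond to those long $M[a,b]\in\Gen\setminus t$ for which $j$ is not an interior vertex of the path $a+p-1\to\dots\to b$. The others split into two cycles at $j$. Their number is $\sum_{k=2}^{p-1}(k-1)=\binom{p-1}2$, and they have quasi-length at least $p+1$.
\end{proof}

\begin{example}[$\widetilde A_2$-example]
Mutating Example~\ref{ex:A2} at the vertex $2$ gives a cyclic seed that contains $S$. The relation becomes $\N(M)+\N(M')=\N(R_\delta)+\N(S')$, where now
\begin{align*}
\N(M)&=\conv\{000,010,011,111\},&\N(R_\delta)&=\conv\{000,001,101\},\\
\N(M')&=\conv\{000,001,101,111\},&\N(S')&=\conv\{000,010,011,111,121\}.
\end{align*}
\end{example}

\section{Indecomposability of Newton polytopes of $F$-polynomials}

In this section the type is arbitrary. We assume $n\geq2$, the case $n=1$ being trivial. We fix a seed $r$ and follow the Minkowski summands of $\N^t(r)$ as $t$ mutates. Let $K(t,r)$ be the union of the walls of the normal fan of $\N^t(r)$. We compare such sets up to subsets of codimension two. Throughout, $t'$ is the mutation of $t$ in direction $k$, it replaces $X_k$ by $X_k'$, and $H$ is the hyperplane $\theta_k=0$ of these two charts.

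Up to a coefficient, the product $u$ of the cluster variables of $r$ has the expansion $\mathbf x^{g}F(\hat{\mathbf y})$ in the seed $t$, where $F$ has Newton polytope $\N^t(r)$ \cite[Corollary~6.3]{FZ}. A point $v\in\N^t(r)$ gives the $\mathbf x$-exponent $a(v)=g+B^tv$. Its coordinate $a_k$ descends to an affine function on the projection $\overline\N$ of $\N^t(r)$ along $e_k$. The normal fan of $\overline\N$ lies in $H$. The next lemma is in the spirit of the polytope mutations of F.~Li and J.~Pan \cite{LP}.

\begin{lemma}\label{lem:toggle}
At every vertex of $\overline\N$ we have $a_k\neq0$. Its normal cone belongs to $K(t,r)$ exactly if $a_k<0$, and to $K(t',r)$ exactly if $a_k>0$. Consequently, for all seeds $s,t,r$, the set $K(t,r)$ is the symmetric difference of $K(s,t)$ and $K(s,r)$.
\end{lemma}

\begin{proof}
For a primitive $\nu\in\ZZ^n_{\ge0}$, let $\nu^\vee$ be the primitive integer vector in the direction of $(d_i\nu_i)_i$. We claim that every edge $[v,v+\ell\nu]$ of $\N^t(r)$ satisfies
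\begin{equation}\label{eq:edge}
\ell=-a(v)\cdot\nu^\vee .
\end{equation}
There are no edges for $t=r$, and we pass from $t$ to $t'$.

An edge not parallel to $e_k$ has a normal vector $\theta$ with $\theta_k\ne0$, of sign $\epsilon$ say. On the terms of $u$ that maximize $\theta$, mutation acts by replacing $1+\hat y_k$ with its dominant term. Up to coefficients, this is the substitution
\[
x_k'=x_k^{-1}\prod_jx_j^{[\epsilon b_{jk}]_+},\qquad \hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{[-\epsilon b_{kj}]_+}\quad(j\neq k).
\]
It is unimodular on both exponent lattices and preserves the pairing $\sum d_ia_iv_i$. It keeps the coordinates $\nu_j$ with $j\ne k$, so it keeps the orientation of the edge. Hence it preserves \eqref{eq:edge}.

For generic $\theta\in H$, the terms maximizing $\theta$ form a monomial times a polynomial in $\hat y_k$ with nonzero constant term. Its degree $\ell\geq0$ is the length of the fiber over a vertex of $\overline\N$. Substituting for $x_k$ multiplies this polynomial by $(1+\hat y_k)^{a_k}$, so $\ell'=\ell+a_k$ and $a_k'=-a_k$. If $\ell>0$, then $\ell=-a_k$ by \eqref{eq:edge}, and $\ell'=0$. If $\ell=0$, then $\ell'=-a'_k$. This proves \eqref{eq:edge} for $t'$, as well as $\ell=[-a_k]_+$ and $\ell'=[a_k]_+$.

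Suppose that $a_k=0$. Near $\theta$, all functions in $L_{t,r}$ are then linear in the chart $t$, and all functions in $L_{t',r}$ are linear in the chart $t'$. Both spaces contain $\Lambda_r$, so \eqref{eq:trop} is linear near $\theta$. This is false, because some $b_{kj}$ is nonzero.

Outside $H$, the sets $K(t,r)$ and $K(t',r)$ agree by Lemma~\ref{lem:transport}. So each mutation changes $K(\cdot,r)$ by the symmetric difference with its hyperplane $H$, whatever $r$ is. Applying this to $K(\cdot,r)$ and $K(\cdot,t)$ along a path from $t$ to $s$ gives the last claim.
\end{proof}

This lets us read off the two-dimensional faces in an acyclic seed. The use of the Euler form below follows Fei's study of the facets of Newton polytopes of general representations \cite{Fei1}.

\begin{lemma}\label{lem:four}
Every two-dimensional face of $\N^t(r)$ has at most four edges.
\end{lemma}

\begin{proof}
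Let $\theta$ be a generic point of the normal cone of the face, and let $s$ be the seed of (R4). The faces of $\N^s(t)$ and $\N^s(r)$ that maximize $\theta$ are parallel to a common plane $\Pi$. By Lemma~\ref{lem:toggle} we have to count the walls around $\theta$ that belong to exactly one of these two faces. A point has no walls and a segment has two. So we may assume that one face is a polygon.

Let $M$ be the $\Gamma$-stable rigid representation given by the seed in question, and let $L^-\subseteq L^+$ be its smallest and largest submodules maximizing $\theta$. If $L$ is any maximizing submodule, comparing values of $\theta$ on an image shows $\Hom(L^-,M/L)=0=\Hom(L,M/L^+)$. Since $\CC Q$ is hereditary, $\Ext^1$ vanishes from every submodule of $M$ to every quotient of $M$. Thus
\begin{equation}\label{eq:euler}
\langle[L^-],[M]-[L]\rangle=0,
\end{equation}
and the long exact sequences show that $M^\theta=L^+/L^-$ is rigid. It lies in the abelian category of $\theta$-semistable representations, and the face of $\N^s(M)$ is a translate of the convex hull $G$ of the classes of its subobjects there.

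In this category, the subquotients of powers of $M^\theta$ are closed under extensions. Indeed, an extension of two of them splits after pulling back to a subobject, and pushing out to a quotient, of a power of $M^\theta$. So all objects built from the stable factors of $M^\theta$ have bounded Loewy length. In a hereditary category, an oriented cycle in the $\Ext$-quiver gives uniserial objects of every length. Hence the $\Ext$-quiver of these factors is acyclic, and so is its quotient by the finite group $\Gamma$.

The Euler form on the averaged classes of the factors is therefore triangular with positive diagonal. These classes span $\Pi$, so there are exactly two orbits $A_1,A_2$, with $\Ext^1(\gamma A_2,A_1)=0$ for all $\gamma$. Suppose that $A$ is $\theta$-stable, lies in neither orbit, and has class $c_1[A_1]+c_2[A_2]\in\Pi$. There are no nonzero maps between distinct stable objects, so $\langle[A],[A_1]\rangle\le0$ and $\langle[A_2],[A]\rangle\le0$. This gives $c_1,c_2\le0$, which is absurd. Thus the stable factors for both seeds lie in these two orbits.

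The $A_2$-factors of $M^\theta$ form a subobject. So $G$ has an edge in direction $[A_2]$ starting at $0$, followed by an edge in direction $[A_1]$ ending at $[M^\theta]$. The two corresponding walls do not depend on $M$. If the other face is a polygon, it has both of them. If it is a segment, it is parallel to $[A_1]$ or $[A_2]$ and has one of them.

It now suffices to show that $G$ has at most four edges, since then the count is at most $4+4-4$ or $4+2-2$. Apply \eqref{eq:euler} to $M^\theta$ and an edge of $G$ with lower endpoint $v\ne0$. The form $\langle v,\cdot\rangle$ is nonzero on $\Pi$, and it takes the same value on the edge as at $[M^\theta]$. So every edge of $G$ contains $0$ or $[M^\theta]$.
\end{proof}

Let $E(t,r)$ be the space of continuous functions that are linear, in the chart $t$, on each normal cone of $\N^t(r)$. It contains $L_{t,r}$ and the support functions of all Minkowski summands of $\N^t(r)$.

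\begin{proposition}\label{prop:summands}
We have $E(t,r)=L_{t,r}$, and this space has dimension $n+|r\setminus t|$.
\end{proposition}

\begin{proof}
Both claims hold for $t=r$, and we pass from $t$ to $t'$. Put $\eta=[\theta_k]_+$. Lemma~\ref{lem:transport} gives
\begin{equation}\label{eq:eta}
L_{t,r}+\RR\eta=L_{t',r}+\RR\eta .
\end{equation}
We first note that
\begin{equation}\label{eq:equiv}
\eta\in E(t',r)\iff X_k\in r\iff\eta\in L_{t',r}.
\end{equation}
Indeed, if $\eta\in E(t',r)$, then $H\subseteq K(t',r)$, so $a_k>0$ on $\overline\N$ by Lemma~\ref{lem:toggle}. Some cluster variable of $r$ then has a negative $k$-th entry in its $d$-vector with respect to $t$. Non-initial variables have nonnegative $d$-vectors \cite{CL}, so this variable is $X_k$. If $X_k\in r$, then $L_{t',r}$ contains $f^{t'}_{X_k}=\eta-\theta_k$ and hence $\eta$. The dimension formula for $t'$ follows from \eqref{eq:eta}, from \eqref{eq:equiv}, and from \eqref{eq:equiv} with $t$ and $t'$ interchanged.

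Let $h\in E(t',r)$. In the chart $t$, it is linear on the pieces into which $H$ cuts the normal cones of $\N^t(r)$. It thus has a bend across $H$ at each vertex of $\overline\N$. By Lemma~\ref{lem:toggle}, the maximal cones that are properly cut correspond to the set $\Omega$ of vertices with $a_k>0$. We claim that the bend is constant on $\Omega$.

The vertices of a polytope in an open half-space induce a connected subgraph. So it suffices to consider an edge of $\overline\N$ with both ends in $\Omega$. Its preimage in $\N^t(r)$ is an edge, or a polygon without edges parallel to $e_k$. In the second case, $K(t',r)$ locally contains the walls of this polygon and both halves of $H$. These are at least five walls, contrary to Lemma~\ref{lem:four}. In the first case, $h$ is locally linear on the four quadrants formed by $H$ and a second hyperplane. Its bends on the two halves of $H$ then agree, which proves the claim.

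For a suitable constant $c$ we therefore have $h-c\eta\in E(t,r)=L_{t,r}$. By \eqref{eq:eta}, we have $h-c'\eta\in L_{t',r}$ for some $c'$. If $c'\ne0$, then $\eta\in E(t',r)$, and \eqref{eq:equiv} gives $\eta\in L_{t',r}$. In either case $h\in L_{t',r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Let $t$ be the initial seed, let $X\notin t$ be a cluster variable, and let $h$ be the support function of a Minkowski summand of $\N^t(X)$. After a translation, $h$ vanishes on the normal cone $\{f^t_X=0\}$ of the vertex $0$. For every seed $r$ containing $X$, Proposition~\ref{prop:summands} gives a unique expansion
\[
h=\sum_{Y\in r\setminus t}c_Yf^t_Y .
\]
There is no linear term, because both sides vanish on the negative orthant.

Let $Y\in r\setminus t$ be different from $X$. Let $r'$ be obtained from $r$ by exchanging $Y$ for $Y'$, and write $c'$ for the coefficients with respect to $r'$. Both $Y$ and $Y'$ are compatible with $X$. Evaluating at their $g$-vectors and using (R5) gives
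\[
c_Yf^t_Y(g_{Y'})=0,\qquad c'_{Y'}f^t_{Y'}(g_Y)=0 .
\]
If $f^t_Y(g_{Y'})>0$, then $c_Y=0$. Otherwise $f^t_{Y'}(g_Y)>0$ by (R5), so $c'_{Y'}=0$. The expansion for $r'$ is then also an expansion for $r$, and uniqueness again gives $c_Y=0$. Hence $h$ is a multiple of $f^t_X$.
\end{proof}

\section{Type cones not generated by Newton polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $t$ be the initial seed and $s$ the seed of (R4).

\smallskip
\emph{Finite type.} The cone is simplicial, and its dimension is the number of non-initial cluster variables \cite{PPPP}. Their Newton polytopes span rays by Theorem~\ref{thm:rays}. These rays are distinct, since cluster monomials in non-initial variables are determined by their Newton polytopes \cite{Cao2}. This recovers the known description.

\smallskip
\emph{Affine type.} Let $Z$ be an indecomposable rigid representation, and let $Y$ be transjective or $R_\delta$. Then $\Hom(Z,Y)$ or $\Ext^1(Z,Y)$ vanishes, so $\dim\Hom(Z,Y)$ is the positive part of the Euler form. By \eqref{eq:hom} and the density of the fan, the transjective polytopes $\N^s(Y)$ therefore converge to $\N^s(R_\delta)$ after normalization. For $n=2$ every seed is acyclic and $q=0$, so the $F$-polynomials generate by Theorem~\ref{thm:affine}.

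For $n\ge3$ there is a tube with $p\geq2$. Suppose that $\N^t(M[0,p])$ is a limit of nonnegative combinations of the $\N^t(X)$ for cluster variables $X$. The width in direction $(1,\dots,1)$ is additive and continuous, and it is comparable to the diameter on these polytopes. So the sums $\sum c_X\operatorname{diam}\N^t(X)$ stay bounded. Along a subsequence, every coefficient converges. By Lemma~\ref{lem:transport}, (R3) and the preceding paragraph, the mass that escapes to infinity contributes a multiple of $f^s_{R_\delta}$ modulo $L_{s,t}$. Modulo $\Lambda_s$, the function $f^s_{M[0,p]}$ is thus a real summable combination of $f^s_{R_\delta}$ and the $f^s_X$. This contradicts Proposition~\ref{prop:acyclic}, because $e_\delta$ and all $e_X$ take equal values on opposite spokes while $e_{M[0,p]}$ does not.

\smallskip
\emph{Indefinite type.} The vectors $z\in V$ with positive entries and with $\langle z,e_i\rangle+\langle e_i,z\rangle<0$ for all $i$ form a nonempty open cone $O$. Its integral points are Schur roots, and its translates under the Weyl group are positive \cite{Kac}. The cone $O$ misses the fan, because a positive vector $z$ in the fan is a nonnegative combination of summands of a rigid representation, and so has $\langle z,z\rangle>0$.

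Let $n=2$. We may take $t=s$, and all cluster variables are transjective. For $z\in O$, positivity under the powers of the Coxeter transformation says that $\langle z,\cdot\rangle$ is negative on preprojectives and positive on preinjectives. So all $f^s_X$ are linear on $O$, and so are all limits of their combinations. But $\TC_s$ contains a triangle whose outer normals are a point of $O$ and two coordinate rays of $V^*$.

Let $n\ge3$. For all $M$ and $\theta,\theta'$, with componentwise maximum and minimum in the chart $t$, we have
\begin{equation}\label{eq:super}
f^t_M(\theta)+f^t_M(\theta')\le f^t_M(\theta\vee\theta')+f^t_M(\theta\wedge\theta'),
\end{equation}
as one sees by replacing two maximizing submodules with their sum and intersection. This inequality is preserved by translations, nonnegative combinations and limits. It fails for a polytope that has an edge direction $\nu$ with $\nu_i>0>\nu_j$. To see this, take a generic normal vector of the edge, and obtain $\theta$ and $\theta'$ by adding $\varepsilon/|\nu_i|$ to its $i$-th and $\varepsilon/|\nu_j|$ to its $j$-th coordinate, respectively. It thus suffices to find such a polytope in $\TC_t$.

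Choose an integral $z\in O$. For every Schur root $z$, the form $\langle z,\cdot\rangle$ is an outer facet normal of the Newton polytope of some representation $M$ (see \cite{Fei2}, after Definition~4.4). This persists under averaging. Let $P\in\TC_t$ be the sum of $\N^t(M)$, $\N^t(s)$ and the segments $[0,e_i]$. By Lemma~\ref{lem:transport}, the change of charts and $f^s_M$ are linear on the normal cones of $P$. So the point $\theta$ corresponding to $z$ in the chart $t$ is normal to a facet $G$ of $P$.

As $\dim G\ge2$, it has a vertex $v_0$ that is neither its smallest nor its largest one. In the connected set $G\setminus\{v_0\}$, the subsets $\{v\ge v_0\}$ and $\{v\le v_0\}$ are closed, disjoint and nonempty. Hence some $v$ in the relative interior of $G$ is incomparable to $v_0$. Push $v$ slightly beyond $G$ and take the convex hull with $P$. This changes the support function only near the ray of $\theta$, and thus not on the fan. The new polytope lies in $\TC_t$, and its edge from $v_0$ to the new vertex has entries of both signs.
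\end{proof}

The last construction changes a polytope in directions outside the fan. We close with an example in which already the values at the $g$-vectors cannot come from representations.

\begin{example}
Let $Q$ have arrows $i\to0$ for $i=1,\dots,8$, and let $\rho$ be the rank function of the V\'amos matroid, which has rank four. Let $P$ be the convex hull of the points $(k,S)$ with $\rho(S)\le k\le4$, where a set stands for its indicator vector.

We claim that $P\in\TC(B)$. Let $\theta$ be maximized at two distinct points $(k,S)$ and $(k',S')$, and put $j=\max(\rho(S\cap S'),k+k'-4)$. By submodularity, $(j,S\cap S')$ and $(k+k'-j,S\cup S')$ are maximizing points as well, so we may assume $(k,S)\le(k',S')$. Let $M$ be a general representation whose dimension vector is the difference. Its submodules have dimension vectors $(l,A)$ with $l\ge\min(|A|,k'-k)$, so that $(k+l,S\cup A)\in P$. Hence $0$ and $[M]$ both maximize $\theta$ on $\N(M)$, and $\theta$ is not interior to a maximal cone of the fan.

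At the $g$-vector $(-1,S)$, the support function of $P$ equals $|S|-\rho(S)$. For any representation $M$, the function $f_M$ there equals the dimension of the kernel of $\bigoplus_{i\in S}M_i\to M_0$. Ingleton's inequality \cite{Ing} thus becomes a translation invariant linear inequality among ten such values. It holds for all $\N(M)$ and fails for $P$.
\end{example}

\end{document}
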